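\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\CO{\mathcal O}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\om{\omega}
\def\Om{\Omega}
\def\spec{\operatorname{spec}}
\def\Proj{\operatorname{Proj}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title{Zeta functions of congruence schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Every quasi-projective $\Z$-scheme of dimension $d\ge2$ is the base change of a congruence scheme of finite type whose zeta function equals the Hasse-Weil zeta function, up to an Euler product which converges absolutely for $\Re(s)>\min(d-c,C)$. Here $c$ and $C$ are positive absolute constants.

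\section*{Introduction}

Kurokawa, Ochiai and Wakayama \cite{KOW} proposed to base geometry on the congruences of multiplicative monoids. Deitmar \cite{Dei} developed this into the theory of congruence schemes, with the aim of making number theory visible over $\F_1$. Zeta functions are the natural test of that aim. Those of Soul\'e's varieties over $\F_1$ are rational in $s$, and Soul\'e takes the infinitude of the Riemann zeros as a sign that $\spec\Z$ is not of finite type over $\F_1$ \cite[2.1]{Sou}. The zeta function of a congruence scheme, in contrast, is an Euler product. The one example computed in \cite{Dei}, the monoid of powers of $2$, leads to Mersenne primes. There it is not even known whether the product has infinitely many factors.

We show that from dimension two on, finitely generated monoids do capture the Hasse-Weil zeta function. There are absolute constants $c,C>0$ such that every quasi-projective $\Z$-scheme $Z$ of dimension $d\ge2$ is the base change of a congruence scheme $X$ of finite type with
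$$
\zeta_X(s)=\zeta_Z(s)H(s),
$$
where $H$ is holomorphic and has no zeros for $\Re(s)>\min(d-c,C)$. See Theorems \ref{main} and \ref{global}. Since $C$ does not depend on $d$, one can multiply any $Z$ by an affine space and recover $\zeta_Z$, up to such a factor and a shift, on as large a half plane as one likes. In particular, all non-trivial Riemann zeros occur, shifted by an integer, as zeros of the zeta function of one congruence scheme of finite type.

The underlying statement is elementary to formulate. On an affine $Z$ one can fix finitely many functions such that all closed points of norm at most $Q$, with $O(Q^{\min(d-c,C)})$ exceptions, are determined by the multiplicative relations among their values. No other point, in any characteristic, has the same relations, and neither has any thickening of the point. For one function on $\spec\Z$, the map sending a point to its relations is Smirnov's map to the projective line over $\F_1$ \cite{Smi}. Jarra \cite{Jar} has described it by means of congruence spaces, building on \cite{LR}. Our result says that its analogue in higher dimension is injective and unramified at almost all closed points.

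In the proof, an exceptional point gives a homomorphism onto a finite ring which is not a field, but in which many sums of roots of unity are again roots of unity. This is restricted by the sum-product phenomenon of Bourgain, Katz and Tao \cite{BKT}, in a form close to Tao's version for rings \cite{Tao}. The exponent $C$ comes from iterating the sum-product estimate, in a way related to the condensers of \cite{BKSSW}. To reach dimension two we add a box principle due to Matthews \cite{Mat}. Dimension one remains open. In Section \ref{one} we explain why it would require new results on Wieferich primes.

{\small\tableofcontents}

\section{Models}
\subsection{Definition}
Rings are commutative with $1$, and subrings and subfields contain $1$. Throughout, $R$ is a finitely generated ring. A \emph{point} of $R$ means a maximal ideal $x$. Its residue field $k(x)$ is finite, and we write $N(x)=|k(x)|$. The Hasse-Weil zeta function is $\zeta_R(s)=\prod_x(1-N(x)^{-s})^{-1}$.

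\begin{definition}
A \emph{model} of $R$ is a multiplicative submonoid $A\subset R$ which contains $0$ and generates $R$ as a ring. It is \emph{of finite type} if $A$ is finitely generated as a monoid.
\end{definition}

A model is the same thing as a sesquiad with universal ring $R$ \cite[1.5]{Dei}. We recall what we need about its congruence scheme $X=\spec_cA$. A \emph{congruence} on $A$ is an equivalence relation given by equality modulo an ideal of $R$. It is \emph{prime} if $0\nsim1$ and if $af\sim bf$ implies $a\sim b$ or $f\sim0$. The points of $X$ are the prime congruences.

For $E\in X$, let $I(E)\subset R$ be the ideal generated by all $a-b$ with $a\sim_Eb$. Let $S_E\subset R$ be the monoid generated by all $a-b$ with $a\nsim_Eb$. Put
$$
R(E)=S_E^{-1}\big(R/I(E)\big).
$$
This is the universal ring of the residue sesquiad at $E$, see \cite[3.1, 6.1]{Dei}. The generators of $S_E$ used there agree with ours up to sign.

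\begin{definition}[{\cite[6.1]{Dei}}]
The point $E$ is \emph{$\Z$-closed} if $R(E)$ is a field. The zeta function of $X$ is
$$
\zeta_X(s)=\prod_E\frac1{1-|R(E)|^{-s}},
$$
where $E$ runs through the $\Z$-closed points for which $R(E)$ is finite. The same definition applies to non-affine congruence schemes.
\end{definition}

\subsection{Rigid points}
A point $x$ of $R$ gives the prime congruence $E_x$ of equality modulo $x$, and a surjection $R(E_x)\to k(x)$.

\begin{definition}
We call $x$ \emph{rigid} for $A$ if $R(E_x)\to k(x)$ is an isomorphism. Otherwise we call it \emph{exceptional}.
\end{definition}

\begin{lemma}\label{rigid}
Let $A$ be a model of $R$.
\begin{enumerate}[\rm (a)]
\item The map $x\mapsto E_x$ is a bijection from the rigid points to the $\Z$-closed points with finite residue field.
\item A point which is rigid for $A$ is rigid for every model $A'\supset A$.
\item Let $a\in A\cap x$. Then $x$ is rigid for $A$ if and only if $x/(a)$ is rigid for the image of $A$ in $R/(a)$.
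\end{enumerate}
\end{lemma}

\begin{proof}
(a) A rigid $x$ is the kernel of $R\to R(E_x)$, so the map is injective. Suppose that $R(E)$ is a finite field. The image of $R$ is a subfield, and $R(E)$ is a localization of it. So $R\to R(E)$ is onto and its kernel $x$ is a point. The image of $a-b$ is zero if $a\sim_Eb$ and a unit otherwise. Hence $E=E_x$ and $x$ is rigid.

(b) Let $E'_x$ be the congruence of $x$ on $A'$. The map $R\to R(E'_x)$ factors over $R(E_x)=k(x)$. So $R(E_x')$ is a non-zero localization of $k(x)$.

(c) As $a\in I(E_x)$, both models give the same ring $R(E_x)$.
\end{proof}

\begin{examples}\
\begin{itemize}
\item Let $A=\{0,1,t,t^2,\dots\}\subset\Z[t]$. All the rings $R(E_x)$ have characteristic zero. So no point is rigid and $\zeta_X=1$. Thus a comparison theorem can only hold for sufficiently large models.
\item Let $A=\{0,1,2,4,\dots\}\subset\Z$. If $2$ has order $n$ modulo the odd prime $p$, then $R(E_p)=\Z[1/n]/(\Phi_n(2))$, where $\Phi_n$ is the cyclotomic polynomial. Mersenne primes are rigid, and so are $5$ and $11$. The prime $23$ is exceptional, since $\Phi_{11}(2)=23\cdot89$.

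The product displayed for this example in \cite{Dei} retains only those $\Z$-closed points which are also closed in the topology of $X$. That condition is not part of the definition, and we do not impose it.
\end{itemize}
\end{examples}

\subsection{Test rings}
Let $\mu_n$ be the group of complex $n$-th roots of unity, and put
$$
M_n=\mu_n\cup\{0\},\qquad \CO_n=\Z[\mu_n,1/n].
$$
The ring $\CO_n$ is a Dedekind ring, unramified over $\Z[1/n]$. The difference of two distinct elements of $M_n$ is a unit in it. So $M_n$ injects into every non-zero quotient of $\CO_n$, and we identify it with its image.

\begin{definition}
A \emph{test ring of level $n$} is a ring $T=\CO_n/\p\q$, where $\p$ and $\q$ are maximal ideals, possibly equal. For a model $A$ of $R$, let $\Om(A,T)$ be the set of all surjective ring homomorphisms $\om:R\to T$ with $\om(A)\subset M_n$.
\end{definition}

Note that a test ring is finite and is never a field.

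\begin{lemma}\label{test}
Let $x$ be an exceptional point of residue characteristic $p$ and let $n=|A/E_x|-1$. Then $n$ divides $N(x)-1$. For every maximal ideal $\p$ of $\CO_n$ above $p$, there are a maximal ideal $\q$ and an $\om\in\Om(A,\CO_n/\p\q)$ such that $x$ is the kernel of $\om$ modulo $\p$.
\end{lemma}

\begin{proof}
The non-zero elements of $A/E_x$ form a subgroup of $k(x)^\times$. It is cyclic of order $n$, which gives the first claim. Let $h$ be the image in $B=R(E_x)$ of a generator. The image of $A$ in $B$ consists of $0$ and the powers of $h$, and distinct elements of it differ by a unit. Hence $t^n-1=\prod_{i=0}^{n-1}(t-h^i)$ in $B[t]$, and $n=\prod_{i=1}^{n-1}(1-h^i)$ is a unit. For a proper divisor $m$ of $n$, the element $\Phi_m(h)$ divides the unit $h^m-1$. Therefore $\Phi_n(h)=0$.

We obtain a homomorphism $\CO_n\to B$ which sends a generator of $\mu_n$ to $h$. It is onto, because $A$ generates $R$ and the inverted differences are images of units of $\CO_n$. The Galois group permutes the primes above $p$ transitively, so we can arrange that the kernel of $\CO_n\to B\to k(x)$ is $\p$.

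As $x$ is exceptional, the kernel of $\CO_n\to B$ is strictly smaller than $\p$. So it lies in $\p\q$ for some maximal ideal $\q$. Let $\om$ be the composition $R\to B\to\CO_n/\p\q$. Then $\om(A)=M_n$. The set $M_n$ generates the finite ring $\CO_n/\p\q$, so $\om$ is onto.
\end{proof}

\begin{lemma}\label{witness}
Every non-empty generating set of a test ring $T$ contains elements $\xi,\eta$, possibly equal, which do not lie in a common subfield of $T$.
\end{lemma}

\begin{proof}
This is clear if $T$ has no subfield. Otherwise $T$ is annihilated by a prime number $p$. As $p$ is unramified, $\p$ and $\q$ are distinct primes above $p$, and $T\cong k\times k$ for a finite field $k$. Let $\phi$ be the Frobenius automorphism of $k$. Both projections are injective on a subfield of $T$, so every subfield lies in the graph of some $\phi^j$.

For $\xi=(\xi_1,\xi_2)$, the set $J(\xi)=\{j\in\Z:\xi_2=\phi^j(\xi_1)\}$ is empty or a residue class. Suppose that any two generators lie in a common subfield. Then their sets $J(\xi)$ meet pairwise. By the Chinese Remainder Theorem they have a common element $j$. So all generators lie in the graph of $\phi^j$, which is a proper subring. This is a contradiction.
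\end{proof}

\section{Sums and products}
\subsection{Subfields}
We use three standard facts. For non-empty finite subsets of an abelian group one has the Pl\"unnecke-Ruzsa inequality and Ruzsa's triangle inequality \cite{Ruz,TV} in the forms
\begin{align}
|B_1+\dots+B_k|&\le\frac{|W+B_1|\cdots|W+B_k|}{|W|^{k-1}},\label{PR}\\
|B-B|&\le\frac{|B+B|^2}{|B|}.\label{RT}
\end{align}
The third fact is the graph lemma behind the Balog-Szemer\'edi-Gowers theorem. Given $K\ge2$, we write $\alpha\lesssim\beta$ if $\alpha\le K^b\beta$ with an absolute constant $b$.

\begin{lemma}[{\cite{SSV}, \cite[Section 6.4]{TV}}]\label{paths}
Let $X_0,Y_0$ be non-empty finite sets and let $G\subset X_0\times Y_0$ with $|G|\gtrsim|X_0||Y_0|$. Then there are $X_1\subset X_0$ and $Y_1\subset Y_0$ with $|X_1|\gtrsim|X_0|$ and $|Y_1|\gtrsim|Y_0|$, such that for each $(x,y)\in X_1\times Y_1$ there are $\gtrsim|X_0||Y_0|$ pairs $(x',y')$ with
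$$
(x,y'),\ (x',y'),\ (x',y)\in G.
$$
\end{lemma}

The next proposition is a variant of the sum-product theorems of \cite{BKT} and \cite{Tao}, and the proof follows their method. We give it in full, since we need the subfield to contain prescribed elements.

\begin{proposition}\label{sumprod}
There is an absolute constant $C_0\ge3$ with the following property. Let $T$ be a test ring of level $n$ and let $1\in\Xi\subset T$. Let $K\ge2$ and $N\ge K^{C_0}$. Suppose that $G\subset M_n\times M_n$ has at least $N^2/K$ elements, and that each of the functions
$$
x,\qquad y,\qquad xy,\qquad x+\xi y\quad(\xi\in\Xi)
$$
takes at most $N$ values on $G$. Then $T$ has a subfield $F$ with
$$
\Xi\subset F\qquad\text{and}\qquad|F\cap\mu_n|\ge N/K^{C_0}.
$$
\end{proposition}

\begin{proof}
We may assume $0\notin\Xi$. Note that multiplication by any non-zero $\xi\in T$ is injective on $M_n$, because distinct elements of $M_n$ differ by a unit.

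Remove from $G$ the at most $2N$ pairs with a zero entry. At least $N^2/(2K)$ pairs remain. Apply Lemma \ref{paths} to this set and its two projections. We get sets $X_1,Y\subset\mu_n$ of size $\gtrsim N$ and at most $N$. Consider the identities
\begin{align*}
x+\xi y&=(x+\xi y')-(x'+\xi y')+(x'+\xi y),\\
xy&=(xy')(x'y')^{-1}(x'y).
\end{align*}
For fixed $(x,y)$, the triple of terms on the right determines $(x',y')$. So for $\xi\in\Xi$, each element of $X_1+\xi Y$ is represented by $\gtrsim N^2$ out of at most $N^3$ triples, and likewise for $X_1Y$. Hence $|X_1+\xi Y|\lesssim N$ and $|X_1Y|\lesssim N$. By \eqref{PR} with $W=X_1$, applied in the groups $T$ and $\mu_n$, we get
$$
|Y+\xi Y|\lesssim N\quad(\xi\in\Xi),\qquad |YY|\lesssim N.
$$

For $\xi\in T$ put $\ell(\xi)=|Y+\xi Y|/|Y|$. Then $\ell\lesssim1$ on $\Xi$, and
\begin{equation}\label{ell}
\ell(\xi+\eta)\le\ell(1)\ell(\xi)\ell(\eta),\qquad
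\ell(\xi\eta)\le\ell(\xi)\ell(\eta),\qquad
\ell(-1)\le\ell(1)^2.
\end{equation}
The first inequality is \eqref{PR} for the sum $Y+\xi Y+\eta Y$ with $W=Y$. The second is trivial for $\xi=0$, and otherwise follows from \eqref{PR} with $W=\xi Y$. The third is \eqref{RT}. For a unit $\xi$ we also have $\ell(\xi^{-1})=\ell(\xi)$.

By the Cauchy-Schwarz inequality,
$$
\sum_{y,y'\in Y}|yY\cap y'Y|\ge\frac{|Y|^4}{|YY|}\gtrsim N^3.
$$
So there are $y_0\in Y$ and a set $P\subset y_0^{-1}Y$ with $|P|\gtrsim N$, such that $|Y\cap\rho Y|\gtrsim N$ for all $\rho\in P$. Taking $W=Y\cap\rho Y$ in \eqref{PR} gives $|Y+\rho Y|\le|Y+Y|^2/|W|$, so $\ell\lesssim1$ on $P$. For large $C_0$ we have $|P|\ge2$. Put
$$
F=\left\{\frac{\rho_1-\rho_2}{\rho_3-\rho_4}:\rho_i\in P,\ \rho_3\ne\rho_4\right\}.
$$
Every non-zero element of $F$ is a unit of $T$. By \eqref{ell}, we have $\ell\lesssim1$ on $F$, and then also on $F+F$ and on $FF$.

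On the other hand, if $\xi\notin F$, then $(\rho,\rho')\mapsto\rho+\xi\rho'$ is injective on $P\times P$. In this case $\ell(\xi)\ge|P|^2/|Y|\gtrsim N$. None of the exponents hidden in $\lesssim$ depends on $C_0$. So if $C_0$ is large enough, then $F$ contains $\Xi$, $P$, $F+F$ and $FF$. Thus $F$ is a finite subring without zero divisors, hence a field. As $P\subset\mu_n$, the proposition follows.
\end{proof}

\subsection{Values of a function}
Put $c_0=1/(4C_0+1)$. The following proposition rests on counting roots of unity which differ by $1$. For $T=\Z/p^2$, bounds of this kind go back to Heath-Brown \cite{HB}, and for $T=\F_p\times\F_p$ compare Bourgain \cite{Bou}.

\begin{proposition}\label{values}
Let $U$ be a generating set of $R$ containing $0$ and $1$, and let $A$ be a model containing all differences of elements of $U$. For every test ring $T$ of level $n$ there is a set $B\subset T$ with $|B|\le4n^{1-c_0}$, such that $\om(U)\subset B$ for all $\om\in\Om(A,T)$.
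\end{proposition}

\begin{proof}
If $n^{c_0}<2$, take $B=M_n$. Otherwise let $S=\{s\in\mu_n:s-1\in\mu_n\}$. We have $\om(U)\subset S\cup\{0,1\}$, so we may assume $|S|>n^{1-c_0}$. Apply Proposition \ref{sumprod} with $N=n$, $K=n^{c_0}$, $\Xi=\{1\}$ and
$$
G=\{(g(s-1),g):g\in\mu_n,\ s\in S\}.
$$
We get a subfield $F$ such that the group $F\cap\mu_n$ has index $m\le n^{c_0C_0}$ in $\mu_n$. So in the $F$-vector space $T$, the set $M_n$ is covered by $m$ lines through the origin.

For distinct $a,b\in T$, let $L(a,b)$ be the set of all $z$ outside the affine line through $a$ and $b$ such that $z-a$ and $z-b$ lie in $M_n$. Such a $z$ is the intersection of one of $m$ lines through $a$ with one of $m$ lines through $b$, and these two lines are distinct. Hence $|L(a,b)|\le m^2$. Put
$$
B=\{0\}\cup L(0,1)\cup\bigcup_{u\in L(0,1)}L(0,u).
$$
Then $|B|\le3m^4\le3n^{1-c_0}$.

Let $\om\in\Om(A,T)$. All differences of elements of $\om(U)$ lie in $M_n$. So the elements of $\om(U)$ outside $F$ lie in $L(0,1)$. There is at least one such element $u$, since $\om(U)$ generates $T\ne F$. The non-zero elements of $\om(U)\cap F$ are not on the line $Fu$, so they lie in $L(0,u)$.
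\end{proof}

\subsection{Independence of the dimension}
Proposition \ref{values} treats the generators of $R$ one at a time. We now treat them together, and get an exponent which does not depend on $R$.

\begin{theorem}\label{free}
There is a finite set $V\subset R$ such that, for every model $A\supset V$ and every test ring $T$ of level $n$,
$$
|\Om(A,T)|=O\big(n^{2C_0+3}\big).
$$
The implied constant depends only on $R$ and $V$.
\end{theorem}

\begin{proof}
Let $U_0$ be a finite generating set of $R$ containing $0$ and $1$, and put
$$
U_{j+1}=\{f+gh:f,g,h\in U_j\}\supset U_j.
$$
Let $\lambda=1-1/(2C_0)$. Choose $J$ with $\lambda^J|U_0|\le1$ and set $V=U_J$.

By Lemma \ref{witness}, for each $\om\in\Om(A,T)$ there are $u,v\in U_0$ such that $\xi=\om(u)$ and $\eta=\om(v)$ lie in no common subfield. There are $O(n^2)$ possible tuples $(u,v,\xi,\eta)$. Fix one, and let $\Om$ be the set of all $\om\in\Om(A,T)$ with $\om(u)=\xi$ and $\om(v)=\eta$. It suffices to show $|\Om|=O(n^{2C_0+1})$.

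We view $f\in R$ as the function $\om\mapsto\om(f)$ on $\Om$. For $0\le j\le J$ and $N\ge1$, we say that a subset of $\Om$ has \emph{type $(j,N)$} if every $f\in U_j$ takes at most $N$ values on it. The set $\Om$ has type $(J,n+1)$.

We claim that a set $\Om'$ of type $(j+1,N)$ is a union of at most $|U_j|N+1$ sets of type $(j,2|U_j|N^\lambda)$.

To see this, let $f,g\in U_j$ and let $G\subset M_n\times M_n$ be the set of values of the pair $(f,g)$ on $\Om'$. Then
\begin{equation}\label{pairs}
|G|\le2N^{2\lambda}.
\end{equation}
Indeed, let $K=N^{1/C_0}$, so that $N^{2\lambda}=N^2/K$. If $K<2$, then \eqref{pairs} is trivial. Let $K\ge2$. The elements
$$
f,\quad g,\quad fg,\quad f+g,\quad f+ug,\quad f+vg
$$
lie in $U_{j+1}$, so each takes at most $N$ values on $\Om'$. If \eqref{pairs} failed, Proposition \ref{sumprod} with $\Xi=\{1,\xi,\eta\}$ would give a subfield containing $\xi$ and $\eta$. This proves \eqref{pairs}.

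Call a value $a$ of $f\in U_j$ \emph{heavy} if some $g\in U_j$ takes more than $N^\lambda$ values on the fibre $\{\om\in\Om':\om(f)=a\}$. By \eqref{pairs}, each $f$ has at most $2|U_j|N^\lambda$ heavy values. So the set of those $\om\in\Om'$ at which every $f\in U_j$ takes a heavy value has type $(j,2|U_j|N^\lambda)$. Any other $\om$ lies in the fibre of some $f\in U_j$ over a value which is not heavy. There are at most $|U_j|N$ such fibres, and each has type $(j,N^\lambda)$. The claim follows.

Applying the claim $J$ times, we cover $\Om$ by
$$
O\big(n^{1+\lambda+\dots+\lambda^{J-1}}\big)=O\big(n^{2C_0}\big)
$$
sets of type $(0,O(n^{\lambda^J}))$. A homomorphism is determined by its values on $U_0$, so each of these sets has $O(n^{\lambda^J|U_0|})=O(n)$ elements.
\end{proof}

\section{Exceptional points}
In this section implied constants may depend on $R$ and on the finitely many elements chosen in it, but not on $Q$. For each $n$ and each prime number $p\nmid n$, we fix one maximal ideal $\p$ of $\CO_n$ above $p$, to be used in Lemma \ref{test}. We put
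$$
C=2C_0+7,\qquad c=c_0/2.
$$

\subsection{The absolute bound}

\begin{proposition}\label{absolute}
The ring $R$ has a model of finite type with $O(Q^C)$ exceptional points of norm at most $Q$.
\end{proposition}

\begin{proof}
Take a model $A$ of finite type containing $2$ and the set $V$ of Theorem \ref{free}. By Lemma \ref{test}, an exceptional point of norm at most $Q$ is determined by a level $n<Q$, a prime $p$, an ideal $\q$, and an element of $\Om(A,\CO_n/\p\q)$.

If this last set is non-empty, then $2\in M_n$ in the test ring, so $2^{n+1}-2\in\p\q$. This integer has at most $n$ prime factors. So there are at most $n$ choices for $p$ and at most $n^2$ choices for $\q$. The number of exceptional points is therefore $O\big(\sum_{n<Q}n^3n^{2C_0+3}\big)=O(Q^C)$.
\end{proof}

\subsection{The base}
In small dimension we need a better count of test rings. It comes from a subring of dimension one.

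Let $D$ be $\Z$ or a polynomial ring $\F_p[t]$. Let $\pi_1,\dots,\pi_r$ be pairwise non-associated prime elements of $D$. We only consider points $v$ of $D$ which contain none of the $\pi_i$. Let $\Lambda(v)\subset\Z^r$ be the lattice of multiplicative relations among the $\pi_i$ modulo $v$, and let $m(v)$ be its index. So $m(v)$ is the order of the group generated by the $\pi_i$ modulo $v$. The following argument is that of \cite{Mat}.

\begin{lemma}\label{box}
\begin{enumerate}[\rm (a)]
\item For given $v$, there are $O(m(v)^{1/r})$ points $v'$ with $\Lambda(v')=\Lambda(v)$.
\item One has $\sum_{m(v)\le Q}m(v)^{-1}=O(Q^{1/r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(v)\le Y$. The box $[0,Y^{1/r}]^r$ contains more than $Y$ integer vectors. So $\Lambda(v)$ contains a vector $a\ne0$ whose entries are at most $Y^{1/r}$ in absolute value. Every $v'$ with $a\in\Lambda(v')$ contains the non-zero element
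$$
\prod_{a_i>0}\pi_i^{a_i}-\prod_{a_i<0}\pi_i^{-a_i}.
$$
The logarithm of its absolute value, respectively its degree, is $O(Y^{1/r})$. So it has $O(Y^{1/r})$ prime factors, which gives (a). There are $O(Y)$ possible vectors $a$, hence $O(Y^{1+1/r})$ points with $m(v)\le Y$. Summation over dyadic ranges gives (b).
\end{proof}

\subsection{The power saving}

\begin{lemma}\label{generic}
Let $R$ be an integral domain of dimension $d\ge2$. Then there are a model $A$ of finite type and a non-zero $a\in R$, such that $O(Q^{d-c})$ exceptional points of norm at most $Q$ do not contain $a$.
\end{lemma}

\begin{proof}
In characteristic zero let $D=\Z$. In characteristic $p$ let $D=\F_p[t]$ for a transcendental $t\in R$. Choose $t_1,\dots,t_{d-1}\in R$ algebraically independent over $D$, and put $R_0=D[t_1,\dots,t_{d-1}]$. Then $R$ is algebraic over $R_0$. So there is a non-zero $f\in R_0$ such that $R[1/f]$ is a finite $R_0[1/f]$-module. A homomorphism from $R_0$ to a field which does not annihilate $f$ has $O(1)$ extensions to $R$.

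Fix $r\ge6/c_0$ and $\pi_1,\dots,\pi_r\in D$ as above. Put $a=f\pi_1\cdots\pi_r$. Let $U$ be a finite generating set of $R$ containing $0$, $1$, the $t_i$ and the $\pi_i$. Let $A$ be the monoid generated by the differences of elements of $U$.

Let $x$ be exceptional with $N(x)\le Q$ and $a\notin x$. Let $n,\p,\q,\om$ be as in Lemma \ref{test}, and let $\bar\om:R\to\CO_n/\p$ be the reduction of $\om$. Its kernel is $x$. We fix $v=x\cap D$ and count the possibilities for $\bar\om$ in three steps. Write $m=m(v)$.

First, $n$ divides $N(x)-1$, and $N(x)\le Q$ is a power of $N(v)$. By the divisor bound there are $O(Q^\varepsilon)$ possibilities for $n$, for any $\varepsilon>0$. The pair $(v,n)$ determines $\p$. The restriction $\bar\om|_D$ is given by an embedding of $D/v$ into $\CO_n/\p$, of which there are $O(\log Q)$. So there are $O(Q^{1/r})$ possibilities for the pair $(n,\bar\om|_D)$. Fix one.

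Second, we count the ideals $\q$. As $M_n$ injects into $\CO_n/\p$, the elements $z_i=\om(\pi_i)\in\mu_n$ are now determined. Their lattice of relations is $\Lambda(v)$, so they generate $\mu_m$, and $m$ divides $n$. Let $v'$ be the kernel of $D\to\CO_n/\q$. Since $M_n$ also injects into $\CO_n/\q$, we have $\Lambda(v')=\Lambda(v)$. By Lemma \ref{box} (a) there are $O(Q^{1/r})$ possibilities for $v'$. For every polynomial $P$ with integer coefficients,
$$
P(z_1,\dots,z_r)\in\q\quad\Leftrightarrow\quad P(\pi_1,\dots,\pi_r)\in v'.
$$
So $v'$ determines the prime $\q\cap\Z[\mu_m]$. Above this prime there lie at most $\varphi(n)/\varphi(m)\le n/m$ primes of $\CO_n$. Altogether there are $O(Q^{1+1/r}/m)$ possibilities for $\q$. Fix one.

Third, the test ring is now fixed. By Proposition \ref{values} there are $O(Q^{(1-c_0)(d-1)})$ possibilities for the values $\om(t_1),\dots,\om(t_{d-1})$. Together with $\bar\om|_D$ they determine $\bar\om$ on $R_0$, which leaves $O(1)$ possibilities for $\bar\om$.

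We multiply these bounds and sum over $v$. Since $m(v)\le Q$, Lemma \ref{box} (b) shows that the number of points $x$ is
$$
O\Big(Q^{1+2/r+(1-c_0)(d-1)}\sum_{m(v)\le Q}\frac1{m(v)}\Big)
=O\big(Q^{d-c_0(d-1)+3/r}\big).
$$
As $d\ge2$ and $3/r\le c_0/2$, the exponent is at most $d-c$.
\end{proof}

\begin{proposition}\label{saving}
Let $d\ge2$ and $\dim R\le d$. Then $R$ has a model of finite type with $O(Q^{d-c})$ exceptional points of norm at most $Q$.
\end{proposition}

\begin{proof}
The zero ring has no points, so let $R\ne0$. By noetherian induction we may assume the claim for $R/(a)$ for every $a\ne0$. For such an $a$, let $V_a$ consist of $a$ and of lifts of finitely many generators of a suitable model of $R/(a)$. By Lemma \ref{rigid} (b) and (c), a model containing $V_a$ has $O(Q^{d-c})$ exceptional points of norm at most $Q$ which contain $a$.

If $R$ is not a domain, choose non-zero $a,b$ with $ab=0$. Every point contains $a$ or $b$, so any model of finite type containing $V_a\cup V_b$ will do. If $R$ is a domain of dimension at most one, then it has only $O(Q)$ points of norm at most $Q$. If $R$ is a domain of dimension at least two, take $A$ and $a$ from Lemma \ref{generic} and adjoin $V_a$ to $A$.
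\end{proof}

\section{Zeta functions}
\subsection{Affines}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, let $\theta=\min(d-c,C)$, and let $R$ be a finitely generated ring of dimension at most $d$. Then $R$ has a model $A_0$ of finite type such that, for every model $A\supset A_0$ and $X=\spec_cA$, the following holds.
\begin{enumerate}[\rm (a)]
\item All but $O(Q^\theta)$ points of $R$ of norm at most $Q$ are rigid.
\item One has
$$
\zeta_X(s)=\zeta_R(s)H(s),
$$
where $H$ is an Euler product which converges absolutely for $\Re(s)>\theta$. In particular, $H$ is holomorphic and has no zeros there.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_0$ be generated by the models of Propositions \ref{absolute} and \ref{saving}. Then (a) follows from Lemma \ref{rigid} (b). By Lemma \ref{rigid} (a), the identity in (b) holds for $\Re(s)>d$ with
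$$
H(s)=\prod_{x\text{ exceptional}}\big(1-N(x)^{-s}\big).
$$
By (a), the sum of $N(x)^{-\sigma}$ over the exceptional points is finite for every $\sigma>\theta$.
\end{proof}

\subsection{Quasi-projective schemes}
We say that a congruence scheme is \emph{of finite type} if it has a finite open covering by spectra of sesquiads which are finitely generated as monoids.

\begin{theorem}\label{global}
Let $Z$ be a quasi-projective $\Z$-scheme of dimension $d\ge2$. There is a congruence scheme $X$ of finite type with $X_\Z\cong Z$ and
$$
\zeta_X(s)=\zeta_Z(s)H(s),
$$
where $H$ is an Euler product which converges absolutely for $\Re(s)>\min(d-c,C)$.
\end{theorem}

\begin{proof}
We begin with a remark on localization. Let $A$ be a model of a ring $R$ with $-1\in A$, and let $h\in A$. A prime congruence $E$ with $h\nsim_E0$ extends uniquely to a prime congruence on $A[h^{-1}]$, by the rule
$$
a/h^i\sim b/h^j\quad\Leftrightarrow\quad ah^j\sim_Ebh^i.
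$$
This is equality modulo $I(E)R[h^{-1}]$. The differences of inequivalent elements for the two congruences agree up to powers of $h$. Hence $\spec_cA[h^{-1}]$, with its structure sheaf, is isomorphic to the open set $\{E:h\nsim_E0\}$ of $\spec_cA$, and the rings $R(E)$ correspond.

Now write $Z$ as a finite union of open sets $\spec S_{(f_i)}$ of $\Proj S$, where $S$ is a finitely generated graded ring and the $f_i$ are homogeneous of positive degree. Let $\mathcal M\subset S$ be a finitely generated monoid of homogeneous elements which generates $S$ and contains $0$, $-1$ and the $f_i$. For $f\in\mathcal M$ of positive degree put
$$
A_f=\{0\}\cup\{g/f^j:g\in\mathcal M,\ \deg g=j\deg f\}.
$$
This is a model of $S_{(f)}$, and it is of finite type by Gordan's lemma. For $f,g\in\mathcal M$ of positive degree we have $A_{fg}=A_f[h^{-1}]$, where $h=g^{\deg f}/f^{\deg g}$. So the spaces $\spec_cA_{f_i}$ glue along the $\spec_cA_{f_if_j}$ to a congruence scheme $X$ of finite type with $X_\Z\cong Z$.

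By adjoining finitely many numerators to $\mathcal M$, we arrange that each $A_{f_i}$ contains the model which Theorem \ref{main} gives for $S_{(f_i)}$. The rigidity of a closed point of $Z$ does not depend on the chart. So the rigid points correspond to the factors of $\zeta_X$, and there are $O(Q^{\min(d-c,C)})$ other closed points of norm at most $Q$. We conclude as in Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $Z$ and $X$ be as in the theorem.
\begin{enumerate}[\rm (a)]
\item The function $\zeta_X$ extends meromorphically to $\Re(s)>d-c$ and has a pole at $s=d$. In particular, $X$ has infinitely many $\Z$-closed points.
\item If $Z$ lies over a finite field, then $\zeta_X$ extends meromorphically to $\Re(s)>\min(d-c,C)$. All its zeros and poles there have real part in $\frac12\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\zeta_Z$ is meromorphic for $\Re(s)>d-\frac12$ with a pole at $s=d$, see \cite{Ser}, and we have $c<\frac12$. Over a finite field of characteristic $p$ it is rational in $p^{-s}$, and by \cite{Del} its zeros and poles have real part in $\frac12\Z$.
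\end{proof}

\subsection{The Riemann zeta function}
Since $C$ is absolute, a shift of the variable removes the restriction on the dimension.

\begin{corollary}
\begin{enumerate}[\rm (a)]
\item Let $Z$ be a non-empty quasi-projective $\Z$-scheme of any dimension and let $m\ge2$. There is a congruence scheme $X$ of finite type with $X_\Z\cong Z\times\mathbb A^m$ and
$$
\zeta_X(s+m)=\zeta_Z(s)H_m(s),
$$
where $H_m$ is holomorphic and has no zeros for $\Re(s)>C-m$.
\item Let $m\ge C$. Let $A\subset\Z[t_1,\dots,t_m]$ be the monoid generated by all polynomials whose degree and coefficients are at most $h$ in absolute value, and let $X=\spec_cA$. If $h$ is large enough, then $\zeta_X(s+m)$ extends meromorphically to $\Re(s)>0$. There it has the same zeros and poles as the Riemann zeta function, with the same multiplicities.
\end{enumerate}
\end{corollary}

\begin{proof}
One has $\zeta_{Z\times\mathbb A^m}(s+m)=\zeta_Z(s)$. Apply Theorem \ref{global} for (a) and Theorem \ref{main} for (b).
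\end{proof}

So the Riemann hypothesis is equivalent to the statement that the zeros of this $\zeta_X$ with $\Re(s)>m$ lie on the line $\Re(s)=m+\frac12$. The equivalence gives no new information on where the zeros lie.

\section{Closing remarks}
\subsection{Dimension one}\label{one}
Let $A\subset\Z$ be generated by $0$ and non-zero integers $a_1,\dots,a_r$. Suppose that a prime $p$ satisfies
$$
a_i^{p-1}\equiv1\pmod{p^2}\qquad\text{for all }i.
$$
Then elements of $A$ which are congruent modulo $p$ are congruent modulo $p^2$. So $R(E_p)$ maps onto $\Z/p^2$, and $p$ is exceptional.

Theorem \ref{main} with $d=1$ would therefore imply that the primes which are Wieferich primes to all of the bases $a_1,\dots,a_r$ have density zero. This seems to be unknown for any finite set of bases. For the base $2$, Bachmann \cite{Bac} has recently shown that there are infinitely many non-Wieferich primes, and Ogarko \cite{Oga} that their lower density exceeds $\frac13$.

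\subsection{Open questions}
\begin{enumerate}
\item Does $\Z$ have a model of finite type with infinitely many rigid primes?
\item Does $\F_p[t]$ have a model of finite type for which the rigid points have density one? Here there is no Wieferich obstruction, since test rings of characteristic $p$ are reduced.
\item What is the infimum of the admissible constants $C$?
\item Does every finitely generated ring have a model of finite type without exceptional points, so that $\zeta_X=\zeta_R$?
\end{enumerate}

\begin{thebibliography}{BKSSW}
\small

\bibitem[Bac]{Bac} H. Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem[BKSSW]{BKSSW} B. Barak, G. Kindler, R. Shaltiel, B. Sudakov, A. Wigderson, \emph{Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors}, J. ACM 57 (2010).

\bibitem[Bou]{Bou} J. Bourgain, \emph{Mordell's exponential sum estimate revisited}, J. Amer. Math. Soc. 18 (2005), 477--499.

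\bibitem[BKT]{BKT} J. Bourgain, N. Katz, T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem[Dei]{Dei} A. Deitmar, \emph{Congruence schemes}, Internat. J. Math. 24 (2013), no. 2; arXiv:1102.4046.

\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in: Analytic number theory, Vol. 2, Birkh\"auser, 1996, 451--463.

\bibitem[Jar]{Jar} M. Jarra, \emph{On Smirnov's approach to the $abc$ conjecture}, arXiv:2306.16637.

\bibitem[KOW]{KOW} N. Kurokawa, H. Ochiai, M. Wakayama, \emph{Absolute derivations and zeta functions}, Doc. Math., Extra Vol. Kato (2003), 565--584.

\bibitem[LR]{LR} O. Lorscheid, S. Ray, \emph{The topological shadow of $\F_1$-geometry: congruence spaces}, Math. Z. (2024).

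\bibitem[Mat]{Mat} C. R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. 14 (1982), 149--154.

\bibitem[Oga]{Oga} V. Ogarko, \emph{More than one third of primes are non-Wieferich}, arXiv:2612.36233.

\bibitem[Ruz]{Ruz} I. Z. Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser. A 3 (1989), 97--109.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper and Row, 1965, 82--92.

\bibitem[Smi]{Smi} A. L. Smirnov, \emph{Hurwitz inequalities for number fields}, St. Petersburg Math. J. 4 (1993), 357--375.

\bibitem[Sou]{Sou} C. Soul\'e, \emph{Les vari\'et\'es sur le corps \`a un \'el\'ement}, Mosc. Math. J. 4 (2004), 217--244.

\bibitem[SSV]{SSV} B. Sudakov, E. Szemer\'edi, V. Vu, \emph{On a question of Erd\H os and Moser}, Duke Math. J. 129 (2005), 129--155.

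\bibitem[Tao]{Tao} T. Tao, \emph{The sum-product phenomenon in arbitrary rings}, Contrib. Discrete Math. 4 (2009), 59--82.

\bibitem[TV]{TV} T. Tao, V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
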